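# NP-Hardness of Realizing Degree Sequences with Chordal, Interval, and Comparability Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a sequence of integers is the degree sequence of a graph can be decided in polynomial time. This remains true if the graph has to be a tree, a split graph, or a 2-tree, all of which are chordal. We show that the problem is NP-complete for chordal graphs, for interval graphs, and for comparability graphs. More generally, it is NP-hard for every class that lies between the interval graphs and the graphs without induced cycles of length four or five, and for every class that lies between the split interval graphs and the AT-free graphs.

## 1 Introduction

Rao [16] surveyed the following family of problems, which has one member for each graph class $\mathcal C$:

> **$\mathcal C$-Realization**
> **Input:** A multiset $\mathcal S=\{d_1,\dots,d_n\}$ of nonnegative integers, given as a list.
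> **Question:** Does $\mathcal C$ contain a graph with vertices $v_1,\dots,v_n$ such that $v_i$ has degree $d_i$ for all $i$?

A graph with these degrees is a *realization* of the *degree sequence* $\mathcal S$. Chordal, interval, and comparability graphs are among the oldest classes of perfect graphs, but to our knowledge the complexity of their realization problems has been open. We prove that all three problems are NP-complete. The same reductions settle the problem for strongly chordal, cocomparability, trapezoid, AT-free, and circular-arc graphs.

Our method is the one that Hartung and Nichterlein [13] used for directed acyclic graphs. They add a *skeleton* of auxiliary entries to the numbers of a strongly NP-hard packing problem. A count of arcs that leaves no slack then fixes the skeleton in every realization, and only the packing remains free.

In their setting, each vertex comes with two numbers, its indegree and its outdegree. An undirected degree is a single number, and this is the main obstacle here. We overcome it by forcing certain neighborhoods to form two chains, which splits a degree into two parts. A skeleton then determines which parts are available.

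**Related Work.** Realization by arbitrary graphs was solved by Havel [14], Hakimi [11], and Erdős and Gallai [8]. Within the chordal graphs, characterizations are known for split graphs [12] and for 2-trees [3]. Chernyak, Chernyak, and Tyshkevich [5] studied the different question of when *all* realizations are chordal, or all are interval graphs. For the bipartite case, see Bar-Noy et al. [1] and Miklós [15], who also pads sequences with large blocks of equal degrees.

Besides [13], reductions from 3-Partition give NP-completeness for 3-uniform hypergraphs [6] and, by recent work of Zhang and Tian [17], for planar graphs. The number problem from which we reduce was used in discrete tomography by Barcucci et al. [2]. There the order of the columns is part of the input, whereas a degree sequence carries no order. The connection between split interval graphs and chains of neighborhoods is classical; see Foldes and Hammer [9].

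## 2 Preliminaries

Let $\mathbb N=\{0,1,2,\dots\}$. Graphs are finite, simple, and undirected. We write $N(v)$ and $N[v]$ for the open and the closed neighborhood of $v$, and $C_k$ for the cycle of length $k$.

A graph is *chordal* if it has no induced $C_k$ with $k\ge4$. It is an *interval graph* if it is the intersection graph of closed real intervals, where single points are allowed. It is a *comparability graph* if its edges are the comparable pairs of a partial order, and a *cocomparability graph* if its complement is a comparability graph. It is *split* if its vertices can be partitioned into a clique and an independent set.

An *asteroidal triple* consists of three pairwise nonadjacent vertices, any two of which are joined by a path that avoids the closed neighborhood of the third. Graphs without such a triple are *AT-free*. We refer to [4] for the remaining classes and for the inclusions

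$$\text{interval}\subseteq\text{strongly chordal}\subseteq\text{chordal},$$

$$\text{interval}\subseteq\text{trapezoid}\subseteq\text{cocomparability}\subseteq\text{AT-free}.$$

A *chain* is a list of sets, possibly empty and possibly with repetitions, in which any two sets are comparable under inclusion. We use the following case of Dilworth's theorem.

**Lemma 1** ([7]). *A finite list of sets with no three pairwise incomparable members can be divided into two chains.*

All our reductions pass through one auxiliary problem.

> **Two-Chain Realization**
> **Input:** A nonempty finite set $H$, a positive integer $r(h)$ for each $h\in H$, and positive integers $s_1,\dots,s_p\le|H|$ with $\sum_h r(h)=\sum_j s_j$.
> **Question:** Are there sets $F_1,\dots,F_p\subseteq H$ with $|F_j|=s_j$ such that each $h$ lies in exactly $r(h)$ of them and the list $F_1,\dots,F_p$ can be divided into two chains?

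For such an instance, put
$$q:=|H|,\qquad \sigma:=\sum_{h}r(h),\qquad c_i:=|\{j: s_j\ge i\}|\quad(1\le i\le q).$$
Then $p\le\sigma$, $q\le\sigma$, and $\sigma\le pq$. For $x\colon H\to\mathbb N$, let $x^\downarrow_i$ denote the $i$-th largest value of $x$, counted with multiplicity.

**Lemma 2.** *An instance of Two-Chain Realization is a yes-instance if and only if there are $x,y\colon H\to\mathbb N$ with*
$$x(h)+y(h)=r(h)\ \text{ for all }h\in H\qquad\text{and}\qquad x^\downarrow_i+y^\downarrow_i=c_i\ \text{ for all }i.\tag{1}$$
*In that case one can take as the two chains the sets $\{h:x(h)\ge\ell\}$ for $1\le\ell\le\max x$ and the sets $\{h:y(h)\ge\ell\}$ for $1\le\ell\le\max y$.*

*Proof.* Consider a chain of nonempty subsets of $H$, and let $x(h)$ be the number of its sets that contain $h$. Order $H$ so that all these sets are initial segments. The $i$-th element of $H$ then lies in exactly the sets of size at least $i$. Hence $x^\downarrow_i$ is the number of such sets. Applying this to both chains of a solution gives (1).

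Conversely, every $x\colon H\to\mathbb N$ arises in this way from the chain of the sets $\{h:x(h)\ge\ell\}$, and likewise for $y$. If (1) holds, then each $h$ lies in $r(h)$ sets of these two chains, and exactly $c_i$ of the sets have size at least $i$. The numbers $c_i$ determine the multiset of sizes, so the sizes are $s_1,\dots,s_p$. ∎

Section 3 proves that Two-Chain Realization is NP-complete. Section 4 transfers this to interval and comparability graphs, and Section 5 transfers it to chordal graphs.

## 3 NP-Completeness of the Two-Chain Problem

We reduce from the following problem, which is NP-complete in the strong sense [10, Problem SP17].

> **Numerical Matching with Target Sums (NMTS)**
> **Input:** Positive integers $a_1,\dots,a_m$, $b_1,\dots,b_m$, and $t_1,\dots,t_m$.
> **Question:** Are there permutations $\pi,\rho$ of $\{1,\dots,m\}$ with $a_{\pi(k)}+b_{\rho(k)}=t_k$ for all $k$?

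We may assume that $a_1\ge\dots\ge a_m$, that $b_1\ge\dots\ge b_m$, and that $\sum a_i+\sum b_i=\sum t_k$. Let $M$ be the largest number in the input. We give the construction together with the idea behind it, and then verify it.

**Construction.** The set $H$ has $3m$ elements:

- $m$ *target elements* $h_1,\dots,h_m$ with $r(h_k):=t_k+4M$;
- $2m$ *skeleton elements*, each with $r$-value $M$.

For $1\le i\le m$, define
$$c_i:=a_i+5M,\qquad c_{m+i}:=b_i+M,\qquad c_{2m+i}:=0.$$
Finally, put $p:=c_1$ and $s_j:=|\{i:c_i\ge j\}|$ for $1\le j\le p$.

The sequence $c$ is nonincreasing, so $|\{j:s_j\ge i\}|=c_i$, in agreement with Section 2. Moreover, $1\le s_j\le 2m$ and
$$\sum_j s_j=\sum_i c_i=\sum_k t_k+6mM=\sum_h r(h).$$
Thus we have a valid instance. Its size is polynomial in $m$ and $M$, which suffices because NMTS is strongly NP-hard.

We divide the positions $1,\dots,3m$ into a *top*, a *middle*, and a *bottom* block of $m$ positions each. A priori, a solution of (1) can split each $c_i$ into two summands in many ways. The skeleton is there to enforce the split shown in Table 1.

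| | top position $i$ | middle position $m+i$ | bottom position $2m+i$ |
|---|---|---|---|
| $x^\downarrow$ | $a_i+4M$ (target) | $M$ (skeleton) | $0$ (skeleton) |
| $y^\downarrow$ | $M$ (skeleton) | $b_i$ (target) | $0$ (skeleton) |
| $c$ | $a_i+5M$ | $b_i+M$ | $0$ |

*Table 1: The intended solution. The skeleton leaves one gap in each row. Every target element takes one position in each gap, and thereby selects one $a_i$ and one $b_j$.*

**Correctness.** We begin with the easy direction.

**Lemma 3.** *If the NMTS instance has a solution, then so does the constructed instance.*

*Proof.* Let $\pi,\rho$ be a solution. Set $x(h_k):=a_{\pi(k)}+4M$ and $y(h_k):=b_{\rho(k)}$. Give $m$ skeleton elements the values $(x,y)=(M,0)$, and give the other $m$ the values $(0,M)$. Then $x+y=r$. Since $b_1\le M$, the sorted values are those of Table 1. So (1) holds, and Lemma 2 applies. ∎

For the other direction, let $x,y$ satisfy (1). Sort $H$ once by nonincreasing $x$ and once by nonincreasing $y$, breaking ties arbitrarily. Each element thus has an *$x$-position* and a *$y$-position*. If the positions of $h$ are $i$ and $j$, then $r(h)=x^\downarrow_i+y^\downarrow_j$. Therefore
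$$c_{\max\{i,j\}}\le r(h)\le c_{\min\{i,j\}}.\tag{2}$$

**Observation 1.** *No target element has a bottom position. A skeleton element has $x$-value $M$ unless its $x$-position is in the bottom block, and $y$-value $M$ unless its $y$-position is in the bottom block.*

*Proof.* A skeleton element has $r$-value $M<c_{2m}$. By (2), at least one of its two positions is in the bottom block. There are $2m$ skeleton elements, and the two orders together have only $2m$ bottom positions. Hence the skeleton elements occupy all of them, and each occupies exactly one.

Since $c$ vanishes on the bottom block, so do $x^\downarrow$ and $y^\downarrow$. A skeleton element therefore has value $0$ in the order in which it lies in the bottom block, and value $M$ in the other order. ∎

**Observation 2.** *After exchanging $x$ and $y$ if necessary, every target element has a top $x$-position and a middle $y$-position.*

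*Proof.* A target element $h$ satisfies $4M<r(h)\le5M$. We have $c_m>5M$ and $c_{m+1}\le2M$. By (2) and Observation 1, one position of $h$ is therefore in the top block and the other is in the middle block.

Suppose that $h$ has a top $x$-position and that another target element $h'$ has a top $y$-position. Then
$$8M<r(h)+r(h')=\bigl(x(h)+y(h')\bigr)+\bigl(x(h')+y(h)\bigr)\le c_1+c_{m+1}\le8M,$$
which is impossible. ∎

**Lemma 4.** *If the constructed instance has a solution, then so does the NMTS instance.*

*Proof.* Take $x,y$ from Lemma 2. By Observation 2, the target elements fill the top $x$-positions and the middle $y$-positions. The middle $x$-positions and the top $y$-positions thus belong to skeleton elements. Observation 1 gives $x^\downarrow_{m+i}=y^\downarrow_i=M$ for $1\le i\le m$. By (1), it follows that $x^\downarrow_i=a_i+4M$ and $y^\downarrow_{m+i}=b_i$.

Let $\pi(k)$ be the $x$-position of $h_k$, and let $m+\rho(k)$ be its $y$-position. Then $\pi$ and $\rho$ are permutations, and
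$$t_k+4M=r(h_k)=a_{\pi(k)}+4M+b_{\rho(k)}.\qquad∎$$

A pair $x,y$ satisfying (1) can be checked in polynomial time. Together with Lemmas 3 and 4, this proves our first theorem.

**Theorem 1.** *Two-Chain Realization is NP-complete.*

## 4 Interval and Comparability Graphs

In this section we turn an instance of Two-Chain Realization into a degree sequence all of whose realizations are split graphs.

**Construction.** The sequence $\mathcal S_1$ has an entry $q-1+r(h)$ for each $h\in H$ and an entry $s_j$ for each $1\le j\le p$. In a realization, we identify the vertices of the first kind with the elements of $H$, and we call the others $u_1,\dots,u_p$. The idea is that $H$ is a clique and that $N(u_j)=F_j$.

**Correctness.**

**Lemma 5.** *If the Two-Chain instance has a solution, then $\mathcal S_1$ has a realization that is both a split graph and an interval graph.*

*Proof.* Take $x$, $y$, and the two chains from Lemma 2. Represent $h\in H$ by the interval $[-x(h),y(h)]$. Represent the set $\{h:x(h)\ge\ell\}$ by the point $-\ell$, and the set $\{h:y(h)\ge\ell\}$ by the point $\ell$.

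The intervals of $H$ all contain $0$, so they form a clique. The points are distinct, and each lies in the intervals of exactly the elements of its set. Hence the graph is split and has the required degrees. ∎

The next observation is the counting argument of Hammer and Simeone [12].

**Observation 3.** *In every realization of $\mathcal S_1$, the set $H$ is a clique and $\{u_1,\dots,u_p\}$ is independent.*

*Proof.* The degrees in $H$ sum to $q(q-1)+\sigma$. Edges inside $H$ contribute at most $q(q-1)$ to this sum. Edges leaving $H$ contribute at most $\sum_j s_j=\sigma$. Both bounds must be attained, and the claim follows. ∎

**Lemma 6.** *If $\mathcal S_1$ has an AT-free realization, then the Two-Chain instance has a solution.*

*Proof.* Put $F_j:=N(u_j)$. By Observation 3, we have $F_j\subseteq H$ and $|F_j|=s_j$, and each $h$ lies in exactly $r(h)$ of these sets.

Suppose that $F_i,F_j,F_k$ are pairwise incomparable. Choose $h\in F_i\setminus F_k$ and $h'\in F_j\setminus F_k$. Since $H$ is a clique, $h$ and $h'$ are equal or adjacent. So they yield a path from $u_i$ to $u_j$ that avoids $N[u_k]$. By symmetry, $u_i,u_j,u_k$ form an asteroidal triple, a contradiction. Lemma 1 now provides the two chains. ∎

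Theorem 1 and Lemmas 5 and 6 give the following.

**Theorem 2.** *Let $\mathcal C$ be a class of AT-free graphs that contains all split interval graphs. Then $\mathcal C$-Realization is NP-hard.*

If membership in $\mathcal C$ can be tested in polynomial time, then a realization serves as a certificate, so $\mathcal C$-Realization is in NP. This applies to all classes named in the next corollary [4].

**Corollary 1.** *$\mathcal C$-Realization is NP-complete for interval, trapezoid, cocomparability, AT-free, comparability, and circular-arc graphs.*

*Proof.* Theorem 2 covers the first four classes.

The sequence $\{d_1,\dots,d_n\}$ has a cocomparability realization if and only if $\{n-1-d_1,\dots,n-1-d_n\}$ has a comparability realization. This gives the fifth class.

For the last class, append an entry $0$ to the sequence. An interval graph together with an isolated vertex is a circular-arc graph. Conversely, if a circular-arc graph has an isolated vertex, then we can cut the circle inside the arc of that vertex. This yields an interval representation of the other vertices. ∎

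## 5 Chordal Graphs

Every split graph is chordal, so the sequence $\mathcal S_1$ is of no use for chordal graphs. We need another way to limit the number of chains. We add a second skeleton, made of two large cliques of equal size, and we let the sets $F_j$ describe non-neighborhoods.

**Construction.** Given an instance of Two-Chain Realization, put $w:=7\sigma^2$. The sequence $\mathcal S_2$ prescribes degrees for the vertex set $H\cup U$, where $|U|=2w$. The set $U$ consists of *set vertices* $u_1,\dots,u_p$ and $2w-p$ *padding vertices*. Put $s(u_j):=s_j$, and put $s(v):=0$ for each padding vertex $v$. The degrees are
$$d(h):=q+2w-1-r(h)\quad(h\in H),\qquad\quad d(v):=q+w-1-s(v)\quad(v\in U).$$
Since $\sigma\le pq$, the sequence can be computed in polynomial time. Note that a vertex $h\in H$ has exactly $r(h)$ non-neighbors in every realization.

In the intended realization, $H$ is a clique and $U$ consists of two cliques of size $w$. The vertex $u_j$ is adjacent to all of $H$ except $F_j$. Two set vertices in the same clique must have comparable sets, since otherwise they lie on an induced $C_4$. So each of the two cliques carries one chain.

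**Correctness.**

**Lemma 7.** *If the Two-Chain instance has a solution, then $\mathcal S_2$ has an interval realization.*

*Proof.* Take $x$, $y$, and the two chains from Lemma 2, and assign each set to a set vertex whose $s$-value is its size. Let $U_1$ and $U_2$ consist of the set vertices of the first and the second chain, respectively. Fill both up to size $w$ with padding vertices, which is possible as $p\le w$. With $k:=p+1$, use the following intervals.

| vertex | interval |
|---|---|
| $h\in H$ | $[\,x(h)-k,\ k-y(h)\,]$ |
| vertex of $U_1$ for the set $\{h:x(h)\ge\ell\}$ | $[\,-k,\ \ell-1-k\,]$ |
| padding vertex of $U_1$ | $[\,-k,\ -1\,]$ |
| vertex of $U_2$ for the set $\{h:y(h)\ge\ell\}$ | $[\,k-\ell+1,\ k\,]$ |
| padding vertex of $U_2$ | $[\,1,\ k\,]$ |

All values $x(h)$, $y(h)$, and $\ell$ are at most $p$. Hence every interval of $H$ contains $[-1,1]$. So $H$ is a clique, and every padding vertex is adjacent to all of $H$.

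The intervals of $U_1$ contain $-k$ and consist of negative numbers. The intervals of $U_2$ contain $k$ and consist of positive numbers. So $U_1$ and $U_2$ are cliques with no edge between them.

Finally, a set vertex is nonadjacent to $h\in H$ exactly if its set contains $h$. Thus all degrees are as prescribed. ∎

For the other direction, fix a realization $G$ of $\mathcal S_2$ that has no induced $C_4$ and no induced $C_5$. In $G$, the common neighbors of two nonadjacent vertices form a clique. We recover the intended structure in four observations.

**Observation 4.** *The set $H$ is a clique.*

*Proof.* Suppose that two vertices $h,h'\in H$ are nonadjacent. They have at least $2w-r(h)-r(h')\ge2w-\sigma$ common neighbors in $U$, and these form a clique. Some vertex of $U$ thus has degree at least $2w-\sigma-1$. Since $w>2\sigma\ge\sigma+q$, this exceeds $q+w-1$, a contradiction. ∎

For $v\in U$, define
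$$F(v):=H\setminus N(v)\qquad\text{and}\qquad N_U[v]:=N[v]\cap U.$$
By Observation 4, each $h\in H$ lies in exactly $r(h)$ of the sets $F(v)$. Hence
$$\sum_{v\in U}|F(v)|=\sigma=\sum_{v\in U}s(v).\tag{3}$$
The prescribed degree of $v\in U$ gives
$$|N_U[v]|=w-s(v)+|F(v)|.\tag{4}$$

Let $D:=\{v\in U:F(v)\neq\emptyset\}$ and $P:=U\setminus D$. By (3), we have $|D|\le\sigma$. Every $u\in P$ is adjacent to all of $H$, and $|N_U[u]|\le w$ by (4).

For $v\in D$, put $K(v):=N(v)\cap P$. Call $v,z\in D$ *linked* if $K(v)\cap K(z)\ne\emptyset$.

**Observation 5.** *For every $v\in D$, the set $K(v)$ is a clique with at least $w-2\sigma$ vertices. If $v,z\in D$ are linked, then $|K(v)\setminus K(z)|\le2\sigma$.*

*Proof.* Choose $h\in F(v)$. The vertices of $K(v)$ are common neighbors of the nonadjacent vertices $v$ and $h$, so they form a clique. By (4),
$$|K(v)|\ge|N_U[v]|-|D|\ge w-q-\sigma\ge w-2\sigma.$$

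Now let $u\in K(v)\cap K(z)$. Both sets are cliques, so their union lies in $N_U[u]$ and has at most $w$ vertices. Hence $|K(v)\setminus K(z)|\le w-|K(z)|\le2\sigma$. ∎

**Observation 6.** *Adjacent vertices of $D$ are linked.*

*Proof.* Suppose that $v,z\in D$ are adjacent but not linked. Choose $u\in K(v)$, $u'\in K(z)$, and $h\in F(v)$. Then $uz$, $u'v$, and $hv$ are non-edges, while $h$ is adjacent to both $u$ and $u'$. There are three cases.

- If $hz$ is an edge, then $v,u,h,z$ is an induced $C_4$.
- If $uu'$ is an edge, then $v,u,u',z$ is an induced $C_4$.
- If neither is an edge, then $v,u,h,u',z$ is an induced $C_5$.

Each case contradicts the choice of $G$. ∎

We now come to the count that leaves no slack.

**Observation 7.** *Every $v\in U$ satisfies $|F(v)|=s(v)$. Moreover, distinct linked vertices of $D$ are adjacent.*

*Proof.* Let $v\in D$. At most $\sigma$ vertices $z$ are linked to $v$. By Observation 5, each of them is nonadjacent to at most $2\sigma$ vertices of $K(v)$. Since $|K(v)|\ge w-2\sigma>2\sigma^2$, some vertex $u_v\in K(v)$ is adjacent to every vertex that is linked to $v$.

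The vertices linked to $v$ include $v$ itself and, by Observation 6, all neighbors of $v$ in $D$. The remaining vertices of $N_U[v]$ form the clique $K(v)$, which contains $u_v$. Therefore
$$N_U[v]\subseteq N_U[u_v].\tag{5}$$
As $u_v\in P$, we get $|N_U[v]|\le w$. By (4), this means $|F(v)|\le s(v)$.

The inequality $|F(v)|\le s(v)$ is trivial for $v\in P$, so it holds on all of $U$. By (3), it holds with equality for every $v\in U$.

For $v\in D$, equation (4) now gives $|N_U[v]|=w$. Since $|N_U[u_v]|\le w$, the two sets in (5) are equal. Hence every vertex that is linked to $v$ lies in $N_U[v]$. ∎

**Lemma 8.** *If $\mathcal S_2$ has a realization without induced $C_4$ and without induced $C_5$, then the Two-Chain instance has a solution.*

*Proof.* By Observation 7, the set $D$ consists of exactly the set vertices, and $F_j:=F(u_j)$ has size $s_j$. Each $h\in H$ lies in exactly $r(h)$ of the sets $F_j$.

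Suppose that three set vertices are pairwise nonadjacent. By Observation 7, their cliques $K(\cdot)$ are pairwise disjoint subsets of $U$. Observation 5 then gives $3(w-2\sigma)\le2w$, which contradicts $w>6\sigma$. So among any three set vertices, two are adjacent.

Let $u_i$ and $u_j$ be adjacent. If there were $h\in F_i\setminus F_j$ and $h'\in F_j\setminus F_i$, then $u_i,u_j,h,h'$ would be an induced $C_4$ by Observation 4. Thus $F_i$ and $F_j$ are comparable.

Consequently, no three of the sets $F_1,\dots,F_p$ are pairwise incomparable, and Lemma 1 divides them into two chains. ∎

Combining Theorem 1 with Lemmas 7 and 8, we obtain our main result.

**Theorem 3.** *Let $\mathcal C$ be a class that contains all interval graphs and in which no graph has an induced $C_4$ or an induced $C_5$. Then $\mathcal C$-Realization is NP-hard.*

Chordal and strongly chordal graphs satisfy this hypothesis, and both classes can be recognized in polynomial time [4].

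**Corollary 2.** *$\mathcal C$-Realization is NP-complete for chordal graphs and for strongly chordal graphs.*

## 6 Conclusion and Open Questions

We have shown that realizing a degree sequence with a chordal, an interval, or a comparability graph is NP-complete. Unless NP = coNP, the degree sequences of these classes therefore cannot be described by a family of efficiently checkable inequalities, as those of all graphs are by the Erdős–Gallai theorem.

Several classes remain outside our two ranges. The most interesting one is the class of perfect graphs. It contains all split graphs and allows induced 4-cycles, so neither of our forcing arguments applies. On the other side, the graphs that we build from yes-instances need not be permutation graphs, proper interval graphs, or cographs, and we leave these classes open as well.

Theorem 3 uses the absence of induced 5-cycles only in Observation 6. Does hardness persist if only $C_4$ is forbidden? Finally, our sequences contain unboundedly many different degrees. It would be interesting to know whether chordal realization is fixed-parameter tractable with respect to their number.

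## References

[1] A. Bar-Noy, T. Böhnlein, D. Peleg, and D. Rawitz. On realizing a single degree sequence by a bipartite graph. In *Proc. SWAT 2022*, LIPIcs 227, 1:1–1:17, 2022.

[2] E. Barcucci, A. Del Lungo, M. Nivat, and R. Pinzani. Reconstructing convex polyominoes from horizontal and vertical projections. *Theoretical Computer Science* 155, 1996.

[3] P. Bose, V. Dujmović, D. Krizanc, S. Langerman, P. Morin, D. R. Wood, and S. Wuhrer. A characterization of the degree sequences of 2-trees. *Journal of Graph Theory* 58, 2008.

[4] A. Brandstädt, V. B. Le, and J. P. Spinrad. *Graph Classes: A Survey*. SIAM, 1999.

[5] A. A. Chernyak, Zh. A. Chernyak, and R. I. Tyshkevich. On forcibly hereditary P-graphical sequences. *Discrete Mathematics* 64, 1987.

[6] A. Deza, A. Levin, S. M. Meesum, and S. Onn. Optimization over degree sequences. *SIAM Journal on Discrete Mathematics* 32, 2018.

[7] R. P. Dilworth. A decomposition theorem for partially ordered sets. *Annals of Mathematics* 51, 1950.

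[8] P. Erdős and T. Gallai. Graphs with prescribed degrees of vertices (in Hungarian). *Matematikai Lapok* 11, 1960.

[9] S. Foldes and P. L. Hammer. Split graphs having Dilworth number two. *Canadian Journal of Mathematics* 29, 1977.

[10] M. R. Garey and D. S. Johnson. *Computers and Intractability*. Freeman, 1979.

[11] S. L. Hakimi. On realizability of a set of integers as degrees of the vertices of a linear graph I. *Journal of the SIAM* 10, 1962.

[12] P. L. Hammer and B. Simeone. The splittance of a graph. *Combinatorica* 1, 1981.

[13] S. Hartung and A. Nichterlein. NP-hardness and fixed-parameter tractability of realizing degree sequences with directed acyclic graphs. arXiv preprint, October 2011.

[14] V. Havel. A remark on the existence of finite graphs (in Czech). *Časopis pro pěstování matematiky* 80, 1955.

[15] I. Miklós. On the complexity of bipartite degree realizability. arXiv:2512.17709, 2025.

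[16] S. B. Rao. A survey of the theory of potentially P-graphic and forcibly P-graphic degree sequences. In *Combinatorics and Graph Theory*, Lecture Notes in Mathematics 885, Springer, 1981.

[17] Z. Zhang and R. Tian. Potentially planar degree sequences: characterization and complexity. arXiv:2611.32060, 2026.
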